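\documentclass[aps,prd,twocolumn]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb,bm}
\newcommand{\cM}{{\cal M}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fP}{{\mathfrak P}}

\begin{document}

\title{Parton pseudo-distribution functions at complex Ioffe time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the pseudo-distribution method to complex Ioffe time. The idea is to
rotate the quark separation $z$, at fixed length $b$, toward the Euclidean time
axis. For a hadron with energy $E$ and momentum $P$, the variable
$\nu=Pz_3+iEz_4$ then runs over an ellipse. From standard properties of Euclidean
correlators we prove that the rotated matrix elements are values of one entire
function of exponential type at most one. This establishes the support
$-1\le x\le1$ of pseudo-PDFs without perturbation theory. Every moment becomes a
contour integral of data taken at a single momentum, with an error linear in the
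error of the data. We show that no analysis of equal-time data at the same distance
has this property. We also find the singular values of the inverse problem for the
$x$-dependence. They decay at the rate that equal-time data would reach at momentum
$E+P>2P$. Alternatively, one may keep the equal-time rate and reduce $b^2$, the
parameter of power corrections, by more than a factor of four.
\end{abstract}

\maketitle

\section{Introduction}

Lattice calculations of parton distribution functions (PDFs) rely largely on matrix
elements of two quark fields joined by a straight spacelike gauge link \cite{Ji}.
In the pseudo-PDF approach \cite{Rad17}, such a matrix element is regarded as a
function $\cM(\nu,b^2)$ of the Ioffe time $\nu$ and the link length $b$.

Orginos, Radyushkin, Karpie and Zafeiropoulos \cite{ORKZ} made this into a working
lattice method. They showed that the link factor cancels in the ratio
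$\cM(\nu,b^2)/\cM(0,b^2)$, found a $b$-dependence consistent with perturbative
evolution, and obtained the PDF by fitting the form $x^\alpha(1-x)^\beta$.

Since then, the short-distance factorization has been derived \cite{Izu} and its
coefficients have been computed to three loops \cite{Cheng}. Moments have been
extracted from fits and finite differences in $\nu$ \cite{KOZ,Pang}, and
nonparametric reconstructions have been developed \cite{KORZ,Flow}. Recent accounts
are given in Refs.~\cite{Review,Rothkopf}.

Two limitations remain. First, equal-time data cover only the real interval
$|\nu|\le Pb$. The distance $b$ must be small for factorization to apply, and
momenta much above 3 GeV are not accessible at present \cite{Dutrieux}. The result
is a severely ill-conditioned inverse problem \cite{Dutrieux,Rothkopf}.

Second, reconstructions assume that the pseudo-PDF has the support $-1\le x\le1$.
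On the light cone this follows from the spectrum condition \cite{Jaffe}. For a
spacelike link, the existing argument is an analysis of Feynman diagrams
\cite{Rad83,Rad17}; see also Ref.~\cite{MN}. The recent study of locality and
analyticity in Ref.~\cite{JLS} concerns large distances, and its locality proof at
nonzero momentum is also perturbative.

Our goal is to address both points by giving the link a component along Euclidean
time. Several related ideas are known. Euclidean time separations and complex
kinematic variables occur in the heavy-quark operator product expansion \cite{DL}.
Rotational symmetry has been used to isolate moments with smeared or flowed
operators \cite{DS,Shindler}. Off-axis spatial links were studied in
Ref.~\cite{Musch}. To our knowledge, the nonperturbative support theorem, the
contour formula for the moments, and the gain $P\to E+P$ derived below are new.
The work is analytic, and we report no simulation.

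Section II gives the definitions and assumptions. The analyticity and support
theorem is proved in Section III, and the lattice ratio is constructed in
Section IV. In Section V we derive the extraction formulas and compare them with
the best that equal-time data can give. Section VI is a summary.

\section{Parton distributions}

\subsection{Matrix element and Ioffe time}

We use Euclidean notation with Hermitian $\gamma$-matrices. A nucleon of mass $m$
has the four-momentum $p=({\bf p},iE)$ and is normalized to $2E$. The renormalized
isovector operator and its spin-averaged matrix element are
\begin{align}
O_\mu(z)&=\bar\psi(0)\gamma_\mu\tau_3\hat E(0,z)\psi(z)\,,\nonumber\\
M_\mu(z,p)&=\langle p|O_\mu(z)|p\rangle\,,
\end{align}
where $\hat E$ is the straight link. We write $b^2=z\cdot z$ and $\nu=p\cdot z$.
At $z_4=0$ the Ioffe time is real, and Lorentz covariance gives
\begin{align}
M_\mu=-2ip_\mu\,\cM(\nu,b^2)+z_\mu\,\cM_z(\nu,b^2)\,.
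\label{dec}
\end{align}
The operator renormalizes multiplicatively \cite{Ren}. For $\cM(0,b^2)\ne0$, the
reduced distribution \cite{Rad17,ORKZ} and its Fourier transform are defined by
\begin{align}
\fM(\nu)\equiv\frac{\cM(\nu,b^2)}{\cM(0,b^2)}=\int dx\,e^{ix\nu}\,\fP(x)\,.
\label{red}
\end{align}
We keep $b$ fixed and omit it from the arguments of $\fM$ and $\fP$. At small $b$
the moments of $\fP$ obey \cite{Izu,KOZ}
\begin{align}
\langle x^n\rangle_b=C_n(b^2\mu^2)\,a_n(\mu^2)+O(b^2)\,,
\label{ope}
\end{align}
where $a_n$ are the $\overline{\rm MS}$ moments of the PDF and $C_n$ are
perturbative coefficients.

\subsection{Tilted separations}

After a spatial rotation, any Euclidean separation and any momentum may be written
as
\begin{align}
z&=b\,(0,0,\cos\varphi,\sin\varphi)\,,\nonumber\\
p&=({\bf p}_\perp,P,iE)\,,
\end{align}
with $P=m_T\sinh\eta$, $E=m_T\cosh\eta$ and $m_T^2=m^2+{\bf p}_\perp^2$. Then
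\begin{align}
\nu=b\,(P\cos\varphi+iE\sin\varphi)=m_Tb\sinh\zeta\,,
\label{ell}
\end{align}
where $\zeta=\eta+i\varphi$. At fixed $P>0$ this is an ellipse surrounding
$\nu=0$. As $\eta$ varies, these curves cover the complex plane.

For $z_4\neq0$ the two quark fields are at different Euclidean times. The matrix
element is nevertheless defined in the usual way, by the one-particle term of the
correlator
\begin{align}
G(y',y;z)=\langle{\cal N}(y')\,O_\mu(z)\,\bar{\cal N}(y)\rangle\,,
\end{align}
with the sink $y'$ later, and the source $y$ earlier, than the whole link. Here
${\cal N}$ is a local spinor field with
$\langle0|{\cal N}(0)|p,s\rangle=Z u(p,s)$ and $Z\neq0$.

\subsection{Assumptions}

Continuum QCD has not been constructed mathematically, so we list the properties
that we use. Below, $C$ and $k$ denote constants that may change from line to line.
They may depend on $b$, but not on $p$ or on the direction of $z$.

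(i) {\it Covariance and spectrum.} The correlator $G$ is Euclidean covariant and
continuous in $z$. It has the usual Hilbert-space representation \cite{OS}, with a
Hamiltonian $H\ge0$. In the channel of ${\cal N}$, the mass spectrum consists of
the nucleon and of masses at least $m_1>m$.

(ii) {\it At most power singularities at short times.} For $0<\delta\le1/m$, put
\begin{align}
y'_4&=\max(0,z_4)+2\delta+t'\,,\nonumber\\
y_4&=\min(0,z_4)-2\delta-t\,.
\end{align}
The Hilbert-space representation then reads
\begin{align}
G=\langle\Psi({\bf y}')|e^{-t'H}B\,e^{-tH}|\Psi({\bf y})\rangle\,.
\label{slab}
\end{align}
Here $\Psi({\bf y})=e^{-\delta H}\bar{\cal N}({\bf y},0)|0\rangle$, and $B$ is the
transfer operator, with $O_\mu$ inserted, across the slab of thickness
$|z_4|+2\delta$ that contains the link. We assume
$\|\Psi\|,\|B\|\le C\delta^{-k}$.

(iii) {\it Clustering.} For some $\mu_0>0$ and all real $t,t'\ge0$,
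\begin{align}
|G|\le C\delta^{-k}e^{-\mu_0(|{\bf y}'|+|{\bf y}|)}\,.
\label{clus}
\end{align}

On a lattice with a positive transfer matrix \cite{Luscher}, $B$ is bounded. The
content of (ii) is that its renormalized norm grows no faster than a power of
$1/\delta$. Property (iii) expresses the mass gap. There is no disconnected term,
because $O_\mu$ is an isovector. None of the assumptions refers to $\nu$, to $x$,
to the twist expansion, or to the size of the coupling.

\section{Pseudo-PDFs at complex Ioffe time}

We prove the following statement.

{\it Under assumptions (i)--(iii), for every $b>0$ the function $\cM(\nu,b^2)$
extends to an entire function of $\nu$ with}
\begin{align}
|\cM(\nu,b^2)|\le C(1+|\nu|)^k\,e^{|{\rm Im}\,\nu|}\,.
\label{PW}
\end{align}
{\it For every Euclidean $z$ of length $b$ and every real vector $e$ orthogonal to
$z$,}
\begin{align}
e\cdot M(z,p)=-2i\,(e\cdot p)\,\cM(p\cdot z,b^2)\,.
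\label{main}
\end{align}

\subsection{Growth with energy}

We first show that $\langle p',s'|O_\mu(z)|p,s\rangle$ is continuous in the momenta
and in $z$, and that
\begin{align}
|M_\mu(z,p)|\le CE^k e^{E|z_4|}\,.
\label{grow}
\end{align}

By Eq.~(\ref{slab}), $G$ is holomorphic for ${\rm Re}\,t,{\rm Re}\,t'>0$ and is
bounded there by $C\delta^{-k}$. For real times it also obeys Eq.~(\ref{clus}).
We interpolate between these bounds with the two-constants theorem. It says that
if $f$ is holomorphic with $|f|\le1$ in the right half-plane, and $|f|\le e^{-A}$
on the positive axis, then $|f(t)|\le e^{-A\omega(t)}$, where
$\omega(t)=1-2|\arg t|/\pi$. Applying it first in $t$ and then in $t'$, we get
\begin{align}
|G|\le C\delta^{-k}e^{-\mu_0\omega(t)\omega(t')(|{\bf y}'|+|{\bf y}|)}\,.
\end{align}
On the line ${\rm Re}\,t=\delta$ one has $\omega(t)\ge2\delta/(\pi|t|)$. Hence the
Fourier transform $\tilde G$ of $G$ in ${\bf y}'$ and ${\bf y}$ is continuous in
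both momenta, and
\begin{align}
|\tilde G|\le C\delta^{-k}\,\big(|t||t'|/\delta^2\big)^6
\label{Gt}
\end{align}
for ${\rm Re}\,t={\rm Re}\,t'=\delta$, uniformly in the momenta. It is also
continuous in $z$, since continuity at real times extends to complex times by
Vitali's theorem.

Next we isolate the nucleon. At momentum ${\bf p}$, half of the energy gap is
\begin{align}
\Delta=\tfrac12\Big(\sqrt{m_1^2+{\bf p}^2}-E\Big)\ge\frac{1}{CE}\,.
\end{align}
Take a smooth function $\chi$ supported in $(-1,1)$, with $\chi(0)=1$. Then
\begin{align}
\chi\Big(\frac{H-E}{\Delta}\Big)=\int dv\,\tilde\chi(v)\,e^{-iv(H-E)/\Delta}\,,
\end{align}
where $\tilde\chi$ decreases faster than any power. Inserting this operator on both
sides of $B$ amounts to integrating $\tilde G$ over the imaginary parts of $t$ and
$t'$. For momenta near ${\bf p}$, only the one-nucleon term survives. The integral
converges uniformly by Eq.~(\ref{Gt}), which proves the continuity.

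At ${\bf p}'={\bf p}$, the surviving term is the forward matrix element multiplied
by $|Z|^2e^{-E(|z_4|+6\delta)}/(2E)^2$ and by nucleon spinors. Removing the spinors
costs a power of $E$. Therefore
\begin{align}
e^{-E(|z_4|+6\delta)}|M_\mu|\le CE^k\delta^{-k}
\Big(1+\frac1{\delta\Delta}\Big)^{12}.
\end{align}
The choice $\delta=1/E$ gives Eq.~(\ref{grow}).

\subsection{Analyticity}

Let $e$ be either the tangent vector $(0,0,-\sin\varphi,\cos\varphi)$ or a fixed
vector in the $(1,2)$ plane. These span the vectors orthogonal to $z$. Define
\begin{align}
F(\eta',\eta,\varphi)=\langle p',s'|\,e\cdot O(z)\,|p,s\rangle\,,
\end{align}
where the spin states are obtained from those at zero rapidity by boosts along the
third axis. The transverse momenta and the spins are parameters.

By (i), $G$ is covariant under a simultaneous rotation of $y'$, $y$, $z$ and $e$ in
the $(3,4)$ plane. The generator of this rotation commutes with the Laplacians in
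$y'$ and $y$, whose eigenvalues are the squared masses of the intermediate states.
Since the nucleon mass is isolated, the one-nucleon term of $G$ is covariant by
itself.

If $(y'_3,y'_4)=r(\cos\theta,\sin\theta)$, then
$P'y'_3+iE'y'_4=m'_Tr\sinh(\eta'+i\theta)$. Thus a rotation of the wave
$u(p',s')e^{ip'\cdot y'}$ by $\theta$ is the shift $\eta'\to\eta'+i\theta$. This
includes the spinor, whose rotation matrix is the boost matrix at imaginary
rapidity. The same holds at the source. The invariant measure on the mass shell is
proportional to $d^2p_\perp d\eta$, so integration by parts turns the covariance of
$G$ into
\begin{align}
\partial_\varphi F=i\,(\partial_{\eta'}+\partial_\eta)F\,,
\label{CR}
\end{align}
in the sense of distributions.

Equation (\ref{CR}) involves no derivative in $\eta'-\eta$ or in the transverse
momenta. Since $F$ is continuous, we may restrict the equation to $p'=p$, where it
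becomes the Cauchy--Riemann equation. A continuous weak solution of that equation
is holomorphic. Hence $e\cdot M$ is an entire function of $\zeta=\eta+i\varphi$,
with period $2\pi i$.

Now take ${\bf p}_\perp=0$ and the tangent vector $e$, and call this entire
function $F(\zeta)$. We have $e\cdot p=im\cosh\zeta$, so for real $\zeta$
Eq.~(\ref{dec}) gives
\begin{align}
F(\zeta)=2m\cosh\zeta\;\cM(mb\sinh\zeta,b^2)\,.
\label{Fz}
\end{align}
A rotation by $\pi$ about the first axis sends $\eta\to-\eta$,
$\varphi\to\pi-\varphi$ and $e(\varphi)\to-e(\pi-\varphi)$. It follows that
\begin{align}
F(i\pi-\zeta)=-F(\zeta)\,.
\end{align}
Together with the periodicity, this makes $F$ vanish at all zeros of $\cosh\zeta$.
The quotient $F/\cosh\zeta$ is therefore entire, and it is invariant under
$\zeta\to\zeta+2\pi i$ and $\zeta\to i\pi-\zeta$.

These two maps relate all points with the same $\sinh\zeta$. So the quotient is a
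single-valued function of $\sinh\zeta$. It is holomorphic away from
$\sinh\zeta=\pm i$ and bounded near these two points, and hence entire. Thus
Eq.~(\ref{Fz}) defines the entire extension of $\cM$.

For general ${\bf p}_\perp$ and $e$, both sides of Eq.~(\ref{main}) are now entire
in $\zeta$. They agree for real $\zeta$ by Eq.~(\ref{dec}), so they agree
everywhere.

\subsection{Support}

Any complex $\nu$ equals $mb\sinh\zeta$ for some $\zeta$. By Eq.~(\ref{ell}),
\begin{align}
|{\rm Im}\,\nu|=E|z_4|\,,\qquad E\le m+|\nu|/b\,.
\end{align}
Also, $|\cosh\zeta|\ge1$ for $|\nu|\ge2mb$. Substituting Eq.~(\ref{grow}) into
Eq.~(\ref{Fz}) gives Eq.~(\ref{PW}) and completes the proof.

By the Paley--Wiener--Schwartz theorem \cite{Hormander}, an entire function obeying
Eq.~(\ref{PW}) is the Fourier transform of a distribution supported in $[-1,1]$.
We conclude that {\it the pseudo-PDF has the support $-1\le x\le1$ at every
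distance $b$}. In particular, all its moments exist, and their series converges
for all $\nu$.

The origin of the bound is simple. An operator that lasts for a Euclidean time
$|z_4|$ can at most undo the decay $e^{-E|z_4|}$ of the hadron during that time.
This limiting case corresponds to $|x|=1$.

\section{Lattice realization}

\subsection{Ratio for tilted links}

On an isotropic lattice, a tilted link is a step-like path ${\cal C}$ in the
$(3,4)$ plane. Its ultraviolet factor depends on the shape of the path
\cite{Musch}, so the on-axis denominator of Ref.~\cite{ORKZ} does not cancel it.

We use instead the path ${\cal C}'$ obtained by exchanging the axes 1 and 4. It
lies at a fixed time. For a momentum with $p_1\neq0$ we form
\begin{align}
\fM(Pz_3+iEz_4)=\lim_{a\to0}\frac{im}{p_1}\,
\frac{M_1({\cal C},p)}{M_4({\cal C}',p_{\rm rest})}\,,
\label{lat}
\end{align}
where $a$ is the lattice spacing. The kinematic factor follows from
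Eq.~(\ref{main}). The two operators in this ratio are related by an exact symmetry
of the lattice action, so their ultraviolet factors are equal.

In Eq.~(\ref{lat}) we assume that step-like paths renormalize as straight ones do,
by a factor for the line and a Dirac matrix at each end. The mixing caused by these
matrices is harmless. Reflections of the axes 1 and 2 leave ${\cal C}$ invariant,
so $\gamma_1$ can mix only with $\gamma_1\gamma_3$, $\gamma_1\gamma_4$ and
$\gamma_1\gamma_3\gamma_4$. The last is an axial structure. Its spin average
vanishes, because no pseudovector can be formed from $p$ and $z$. The spin averages
of the two tensor structures are odd under time reversal and vanish for a straight
equal-time link \cite{Musch}. The argument of Section III\,B extends these zeros to
all $\varphi$. The denominator is treated in the same way.

The use of $\gamma_1$ reduces the signal by $p_1/E$ relative to the customary
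$\gamma_4$. The formulas below hold for any ${\bf p}_\perp$, with $P=p_3$ and $E$
the full energy.

\subsection{Finite number of directions}

For $P>0$, write $w=e^{i\varphi}$ and
\begin{align}
\nu=\kappa\Big(w+\frac\sigma w\Big),\quad
\kappa=\frac{(E+P)b}2\,,\quad\sigma=\frac{P-E}{P+E}\,.
\label{jou}
\end{align}
A circle of radius $b$ contains only finitely many lattice points
$w_1,\dots,w_N$. Let $L(\nu)$ be the polynomial of degree below $N$ that
interpolates $\fM$ at the corresponding $\nu_j$. Put $W(w)=\prod_j(w-w_j)$, and let
$\|W\|$ be its maximum modulus on $|w|=1$. If
$\mu_N=\int dx\,|x^N\fP(x)|$ is finite, then on the ellipse
\begin{align}
|\fM(\nu)-L(\nu)|\le\|W\|^2\,\frac{\kappa^N e^{Eb}}{N!}\,\mu_N\,.
\label{int}
\end{align}

Indeed, the difference is $\prod_j(\nu-\nu_j)$ times a divided difference of order
$N$. By the Hermite--Genocchi formula, the latter is at most
$\max|\fM^{(N)}|/N!$ over the filled ellipse. By the support theorem this is at
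most $e^{Eb}\mu_N/N!$. Finally,
$\nu-\nu_j=\kappa(w-w_j)(1-\sigma/(ww_j))$. The product therefore has modulus
$\kappa^N|W(w)W(\sigma/w)|\le\kappa^N\|W\|^2$.

For example, $b=5a$ gives the twelve points $(\pm5,0)$, $(0,\pm5)$, $(\pm3,\pm4)$
and $(\pm4,\pm3)$. In this case
\begin{align}
W=w^{12}+\tfrac{429}{625}(w^8-w^4)-1\,,
\end{align}
and $\|W\|^2<11.4$. For $Eb\le3$, the bound (\ref{int}) is below
$0.26\,\mu_{12}$. For the curve $\frac{315}{32}\sqrt x(1-x)^3$ fitted in
Ref.~\cite{ORKZ}, this is about $3\times10^{-4}$.

\section{Discussion of results}

\subsection{Moments}

Since $\fM$ is entire and the ellipse $\Gamma$ of Eq.~(\ref{ell}) surrounds the
origin, Cauchy's formula gives
\begin{align}
\langle x^n\rangle_b=\frac{n!}{2\pi i^{\,n+1}}\oint_\Gamma
\frac{d\nu}{\nu^{n+1}}\,\fM(\nu)\,.
\label{mom}
\end{align}
On the circle $|z|=b$, Eq.~(\ref{main}) reads $M_\mu dz_\mu=-2i\cM\,d\nu$. So the
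moment is a line integral of the matrix element itself,
\begin{align}
\langle x^n\rangle_b=\frac{n!}{4\pi i^{\,n}\cM(0,b^2)}
\oint\frac{M_\mu(z,p)\,dz_\mu}{(p\cdot z)^{n+1}}\,.
\end{align}
These formulas are exact for every $P>0$. They involve no ansatz, no truncation of
the moment series, and no extrapolation in $\nu$. Their independence of $P$ is a
check on the data.

Suppose that the error of $\fM$, averaged in modulus over $\varphi$, is at most
$\varepsilon$. On $\Gamma$ we have $|\nu|\ge Pb$ and $|d\nu|\le Eb\,d\varphi$.
Hence
\begin{align}
|\delta\langle x^n\rangle_b|\le\frac EP\,\frac{n!}{(Pb)^n}\;\varepsilon\,.
\label{lip}
\end{align}
With finitely many directions one replaces $\fM$ by $L$. Then $\varepsilon$ is the
error of $L$ due to the data plus the remainder (\ref{int}).

\subsection{Resolution in $x$}

Consider a change $h(x)$ of the distribution, and let
$\hat h(\nu)=\int_{-1}^1dx\,e^{ix\nu}h(x)$ be the resulting change of the data.
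We use the norms
\begin{align}
\|h\|^2=\int_{-1}^1dx\,|h|^2\,,\qquad
\|\hat h\|_\Gamma^2=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,|\hat h|^2\,.
\end{align}
Let $s_0\ge s_1\ge\dots$ be the singular values of the map $h\to\hat h$. In the
best linear family with $n+1$ parameters, data errors are amplified by at most
$1/s_n$. In every such family, some direction is amplified at least this much. The
numbers $s_n$ thus characterize the data and not a particular analysis.

We treat all curves $\nu=\kappa(w+\sigma/w)$ with $0<|\sigma|\le1$ together.
Tilted links correspond to Eq.~(\ref{jou}). Equal-time data at {\it all} momenta up
to $P$ correspond to $\sigma=1$ and $\kappa=Pb/2$. The result is that
\begin{align}
s_n&=\lambda_n\big[1+O(\kappa^2/n)\big]\,,\nonumber\\
\lambda_n&=\gamma_n\kappa^n\sqrt{1+\sigma^{2n}}\,,\qquad
\gamma_n=\frac{\sqrt{4n+2}}{(2n+1)!!}\,.
\label{sv}
\end{align}
It holds for $n\ge1$ and $\rho\equiv\kappa^2/n$ below an absolute constant,
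uniformly in $\kappa$ and $\sigma$. For $\sigma=1$ this type of asymptotics is
classical \cite{Widom}. The proof uses three elementary facts.

(a) The monic polynomials $\Phi_0=1$ and
$\Phi_k(\nu)=\kappa^k(w^k+\sigma^kw^{-k})$ are rescaled Chebyshev polynomials.
They are orthogonal on $\Gamma$, and $\lambda_n=\gamma_n\|\Phi_n\|_\Gamma$. The
nonzero roots of $\Phi_k$ come in pairs $\pm\nu_j$, where all $\nu_j^2$ have the
sign of $\sigma$ and $\sum_j|\nu_j^2|\le k\kappa^2$.

(b) The orthonormal Legendre polynomial $p_l$ has the transform
$\hat p_l=\gamma_l(i\nu)^lu_l(\nu)$, with $u_l=(2l+1)!!\,j_l(\nu)/\nu^l$. The power
series of $u_l$ gives $|u_l-1|\le e^{|\nu|^2/(4l+6)}-1$. As $|\nu|\le2\kappa$ on
$\Gamma$, there $|u_l-1|\le e^\rho-1$ for $l\ge n$. Also,
$\gamma_{l+1}/\gamma_l\le1/(2n)$ for $l\ge n$.

(c) If $g$ is orthogonal to all polynomials of degree below $k$, with $k\ge1$,
then $\hat g/\nu$ is the transform of a function of norm at most $2\|g\|/k$. This
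follows from
\begin{align}
\int_{-1}^xp_l=\frac{p_{l+1}}{\sqrt{(2l+1)(2l+3)}}-\frac{p_{l-1}}{\sqrt{4l^2-1}}\,.
\end{align}

To bound $s_n$ from above, restrict $h$ to the subspace of codimension $n$ on which
$\hat h$ vanishes at the roots of $\Phi_n$. By the Paley--Wiener theorem,
$\hat g=\nu^n\hat h/\Phi_n$ is the transform of some $g\in L^2(-1,1)$. It vanishes
to order $n$ at the origin, so $g=\sum_{l\ge n}g_lp_l$. By (b) and the Schwarz
inequality, on $\Gamma$
\begin{align}
|\hat h(\nu)|\le|\Phi_n(\nu)|\,
\frac{\gamma_ne^\rho\,\|g\|}{\sqrt{1-\kappa^2/n^2}}\,.
\label{up}
\end{align}

For real $\nu$ we have $|\Phi_n/\nu^n|^2\ge1-2n\kappa^2/\nu^2$. This is trivial
for $\nu^2\le2n\kappa^2$, and otherwise it follows from (a) and
$\prod_j(1-\nu_j^2/\nu^2)\ge1-\sum_j|\nu_j^2|/\nu^2$. Plancherel's identity and (c)
then give $\|h\|^2\ge(1-8\rho)\|g\|^2$. With Eq.~(\ref{up}) and the minimax
principle, $s_n\le\lambda_n[1+O(\rho)]$.

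To bound $s_n$ from below, take the subspace of dimension $n+1$ formed by
\begin{align}
\hat h=Q(\nu)\,u_n(\nu)\,,\qquad\deg Q\le n\,.
\label{sub}
\end{align}
These $h$ are combinations of the first $n+1$ derivatives of $(1-x^2)^n$, counting
from order zero. By (b), $\|\hat h\|_\Gamma\ge(2-e^\rho)\|Q\|_\Gamma$.

Let $N_k$ be the norm of the function whose transform is $\nu^ku_n$. Then
$N_n=1/\gamma_n$, and $N_{k-1}\le2N_k/k$ by (c). Since
$n!/(n-r)!\ge(n/e)^r$, we get $N_{n-r}\le(2e/n)^r/\gamma_n$. By (a), the
coefficient of $\nu^{k-2j}$ in $\Phi_k$ is at most $(n\kappa^2)^j/j!$ in modulus
for $k\le n$. So the function whose transform is $\Phi_ku_n$ has norm at most
$(2e/n)^{n-k}e^{4e^2\rho}/\gamma_n$.

Now expand $Q$ in the $\Phi_k$, and use
$\|\Phi_n\|_\Gamma\le\sqrt2\,\kappa^{n-k}\|\Phi_k\|_\Gamma$. The Schwarz inequality
gives
\begin{align}
\|h\|\le\frac{\|Q\|_\Gamma}{\lambda_n}\,e^{4e^2\rho}
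\Big[1+2\sum_{r\ge1}\Big(\frac{2e\kappa}n\Big)^{2r}\Big]^{1/2}.
\label{low}
\end{align}
Hence $s_n\ge\lambda_n[1-O(\rho)]$, and Eq.~(\ref{sv}) is proved.

\subsection{Comparison with equal-time data}

The bound (\ref{up}) is pointwise, and $|\Phi_n|\le2\kappa^n$ on the real interval.
It therefore applies to any choice of equal-time points with any normalized
weights. Comparing with Eq.~(\ref{sv}) for the ellipse, we obtain
\begin{align}
\frac{s_n^{\rm tilted}}{s_n^{\rm equal\ time}}\ge
\frac12\left(\frac{E+P}P\right)^{n}\big[1-O(\kappa^2/n)\big]\,,
\label{gain}
\end{align}
with $\kappa=(E+P)b/2$. {\it Tilted links at one momentum $P$ give the same decay
rate of the singular values as equal-time links at all momenta up to $E+P$.} The
gain grows faster than $2^n$. For $m=0.94$ GeV and ${\bf p}_\perp=0$, the rate that
requires 3 GeV at equal time is reached at $P=1.35$ GeV.

One may instead keep $P$ and shorten the link to $bP/(E+P)$. The rate is then the
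same as for equal-time links of length $b$. The parameter $b^2$ of the power
corrections in Eq.~(\ref{ope}) is smaller by a factor $(E+P)^2/P^2>4$.

Tilted data may be noisier. The source and sink must be moved apart by $|z_4|$,
which lowers the nucleon signal by $e^{-E|z_4|}$. Suppose that this whole factor
appears in the errors. Weighting the norm on $\Gamma$ accordingly changes each
$s_n$ by a factor between $e^{-Eb}$ and 1. This factor, like $p_1/E$ in
Section IV, is independent of $n$. It does not alter the rate in Eq.~(\ref{gain}),
but it can matter for the lowest modes.

For the moments the difference is qualitative. {\it No estimator based on
equal-time data with $|\nu|\le R\equiv Pb$ satisfies a bound linear in
$\varepsilon$, like Eq.~(\ref{lip}), for any $n\ge1$.} This is so even if $\fP$ is
known in advance to lie in an arbitrarily small $L^2$ neighborhood of a given
distribution.

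To prove it, take $N>n$ of the same parity as $n$, and put
\begin{align}
\hat h(\nu)=\tfrac12\,i^N\varepsilon\,\big[T_N(\nu/R)-T_N(0)\big]\,u_N(\nu)\,,
\end{align}
where $T_N$ is the Chebyshev polynomial. The function $h$ is real, is supported in
$[-1,1]$, and has zero integral. Since $u_N$ is the transform of a probability
density, $|\hat h|\le\varepsilon$ on $[-R,R]$. By Eq.~(\ref{low}) with $\sigma=1$,
$\|h\|\le C\varepsilon/\lambda_N$ for large $N$.

The Taylor coefficients of both $T_N$ and $u_N$ alternate in sign, so nothing
cancels in their product. The relation
$T_N^{(k+2)}(0)=-(N^2-k^2)T_N^{(k)}(0)$ gives $|T_N^{(n)}(0)|\ge(N-n)^n$. Thus
\begin{align}
\Big|\int dx\,x^nh(x)\Big|\ge\frac\varepsilon2\Big(\frac{N-n}R\Big)^n.
\end{align}

Choose the largest such $N$ with $\lambda_N\ge\sqrt\varepsilon$. As
$\varepsilon\to0$, we then have $\|h\|\to0$ and
$N\simeq\ln(1/\varepsilon)/[2\ln\ln(1/\varepsilon)]$. The distributions $\fP$ and
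$\fP+h$ fit the same data within $\varepsilon$. Any estimator therefore misses the
$n$th moment of one of them by at least
\begin{align}
c_n\,\varepsilon\left[\frac{\ln(1/\varepsilon)}{R\,\ln\ln(1/\varepsilon)}\right]^n,
\qquad c_n>0\,.
\end{align}
A parametrization or a Bayesian prior can give a smaller error only by excluding,
or disfavoring, one of these two distributions.

\subsection{Evolution and target-mass corrections}

By Eq.~(\ref{main}), tilted and equal-time links measure the same function. The
coefficients $C_n$ in Eq.~(\ref{ope}), including their three-loop terms
\cite{Cheng}, therefore apply without change. All points on $\Gamma$ share one
value of $b$, so no evolution is needed to combine them.

The contour also allows one to carry out Nachtmann's spin projection
\cite{Nachtmann}. A twist-two operator of spin $n+1$ enters $M_\mu$ through the
gradient of a harmonic polynomial in $z$, and through a term proportional to
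$z_\mu$. Its contribution to $\cM$ is thus proportional to the Gegenbauer
polynomial $C_n^{(2)}(\nu/imb)$. Let $\pi_n(\nu)$ be this polynomial with leading
term $\nu^n$. The corresponding function of the second kind is
\begin{align}
K_n(\nu)=\frac1{\nu^{n+1}}\,
{}_2F_1\Big(\frac{n+1}2,\frac{n+2}2;n+3;-\frac{m^2b^2}{\nu^2}\Big).
\end{align}
Its cut $[-imb,imb]$ lies inside $\Gamma$. Collapsing the contour onto the cut and
using Gegenbauer orthogonality gives
$\oint_\Gamma d\nu\,\pi_kK_n=2\pi i\,\delta_{kn}$.

One may therefore replace $\nu^{-n-1}$ by $K_n$ in Eq.~(\ref{mom}) and divide by
the result for $n=0$. This removes the twist-two target-mass corrections to all
orders in $m^2b^2$. The remaining power corrections in Eq.~(\ref{ope}) come from
operators of higher twist.

\section{Summary}

We have extended the reduced Ioffe-time distribution of Refs.~\cite{Rad17,ORKZ} to
links tilted into Euclidean time. Under assumptions (i)--(iii), such links give
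the values of an entire function of $\nu$ obeying Eq.~(\ref{PW}). The canonical
support of pseudo-PDFs follows at all distances, without reference to Feynman
diagrams.

The data at one momentum surround the point $\nu=0$. Each moment is then given by
the contour integral (\ref{mom}), with an error linear in the data error.
Equal-time data at the same distance admit no such bound. For the $x$-dependence,
the singular values are given by Eq.~(\ref{sv}), and the momentum that sets their
decay rate increases from $P$ to $E+P$.

The recovery of $\fP(x)$ point by point remains ill-posed, since the singular
values still tend to zero. Our comparison is made at a fixed link length, as is
appropriate for short-distance factorization. The lattice ratio (\ref{lat}) relies
in addition on the stated renormalization pattern of step-like links.

A simulation is needed to test this pattern and to measure the statistical and
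discretization errors of tilted links. These will determine how much of the gain
(\ref{gain}) is realized for the lowest modes. The twelve directions at $b=5a$ are
a natural place to begin.

\end{document}
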